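\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{THM}{Theorem}
\newtheorem{PROB}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{DEF}{Definition}
\newtheorem*{REM}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\B{\mathbb{B}}
\def\val{\mathfrak{v}}
\DeclareMathOperator{\Tdeg}{Tdeg}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Gelfand--Kirillov transcendence degree is not invariant under localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

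\begin{abstract}
A basic question about the Gelfand--Kirillov transcendence degree, raised by Zhang, is whether it takes the same value on an Ore domain and on its quotient division algebra. We show that the answer is negative over every field, even for finitely generated noetherian domains, and that the ratio of the two values is unbounded. Over the complex numbers the $n$-th Weyl skew field, which has transcendence degree $2n$, contains finitely generated noetherian orders of every integer transcendence degree from $2n$ to $n^2+n$. These results follow from an exact formula for a family of skew group algebras. The proof uses a higher rank valuation and a count of leading terms along a random lattice path.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A commutative domain has the same transcendence degree as its field of fractions. It has been an open question whether the noncommutative transcendence degree of Gelfand and Kirillov \cite{GK} shares this property. In this paper we show that it does not, and that the property fails already for noetherian orders in the Weyl skew fields, the algebras for which the invariant was introduced.

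We begin with some background. Let $A$ be a domain which is an algebra over a field $k$. A {\it subframe} of $A$ is a finite dimensional subspace containing $1$. A finite dimensional subspace $X\subset A$ generates a subalgebra $k[X]$ of Gelfand--Kirillov dimension
$$\GK k[X]=\limsup_{N\to\infty}\frac{\log\dim_k(k+X)^N}{\log N}.$$
This number can become infinite when denominators are adjoined. The following definition compensates by allowing one to clear denominators first.

\begin{DEF}[\cite{GK}, see also \cite{BK,Z1}]
The {\it Gelfand--Kirillov transcendence degree} of $A$ is
$$\Tdeg A=\sup_V\ \inf_{0\neq b\in A}\ \GK k[bV],$$
where $V$ runs over the subframes of $A$.
\end{DEF}

Suppose that $A$ is a left and right Ore domain. We write $Q(A)$ for its quotient division algebra and call $A$ an {\it order} in $Q(A)$. One always has
\begin{equation}\label{eq-ineq}
\Tdeg Q(A)\leq \Tdeg A\leq \GK A.
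\end{equation}
Whether the first inequality is an equality is one of the basic questions left open in Zhang's work \cite{Z1,Z2}; see also \cite[Section 1]{FSS}. Both inequalities are equalities for many algebras. These include the Weyl algebras \cite{GK}, group algebras of finitely generated torsion-free nilpotent groups \cite{Lo}, various quantized algebras and Artin--Schelter regular algebras \cite{Z1}, and the further classes treated in \cite{Z2,FSS}. To our knowledge, no example with $\Tdeg Q(A)<\Tdeg A$ has appeared.

We now state the results. For $k$ of characteristic zero, let $D_n(k)$ be the quotient division algebra of the $n$-th Weyl algebra. Gelfand and Kirillov proved that $\Tdeg D_n(k)=2n$.

\begin{THM}\label{th-weyl}
Let $k$ be a field of characteristic zero with $\dim_\Q k\geq n$, for instance $\mathbb{R}$ or $\mathbb{C}$. For every integer $\delta$ with $2n\leq\delta\leq n^2+n$ there is a finitely generated noetherian order $A$ in $D_n(k)$ with $\Tdeg A=\delta$.
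\end{THM}

The failure does not depend on the base field, and $\Tdeg A$ is not bounded by any fixed multiple of $\Tdeg Q(A)$.

\begin{THM}\label{th-anyfield}
Let $k$ be any field and let $r,d\geq1$. There is a finitely generated noetherian $k$-algebra $A$ which is a domain and satisfies
$$\Tdeg A\geq r+rd,\qquad \Tdeg Q(A)\leq r+d+2.$$
\end{THM}

Both theorems come from one construction. Let $G=\Z^r$ act on $K=k(z_1,\ldots,z_d)$ by $k$-automorphisms of the form
\begin{equation}\label{eq-action}
g(z_i)=\alpha_i(g)z_i+c_i(g),\qquad \alpha_i(g)\in k^\times,\ c_i(g)\in k.
\end{equation}
Let $H_i=\{g\in G\mid g(z_i)\in kz_i\}$. We say that the action has {\it type} $(r_1,\ldots,r_d)$ if $G/H_i\cong\Z^{r_i}$ and $r_i\geq 1$ for all $i$. Put $w_i=1/z_i$ and
$$R=k[\,g(w_i)\mid g\in G,\ 1\leq i\leq d\,]\subset K.$$

\begin{THM}\label{th-main}
Suppose the action has type $(r_1,\ldots,r_d)$. Then the skew group algebra $A=R\rtimes G$ is a finitely generated noetherian domain, and
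$$\Tdeg A=r+r_1+\cdots+r_d,\qquad \Tdeg Q(A)=r+d.$$
Moreover, every order $B$ in $Q(A)$ which is contained in $A$ has $\Tdeg B\geq\Tdeg A$.
\end{THM}

The main point is the lower bound for $\Tdeg A$, which must hold for every multiplier $b\in A$. A valuation with values in $G$ reduces us to a homogeneous $b$ (Section \ref{sec-val}). Products of elements of $bV$ are then indexed by paths in $G$, and the poles of their coefficients follow the path. In $Q(A)$ one can choose $b$ so that all poles lie on the invariant divisors $z_i=\infty$. In $A$ this is impossible, because no element of $R$ has a pole there. It remains to exclude that a well chosen $b\in A$ makes most of the poles cancel. We do this in Section \ref{sec-lower} by a double count of leading terms, which needs no information about the zeros of the coefficient of $b$.

\begin{REM}
The closest earlier phenomenon is the jump of $\GK$ under localization. Inverting $x\partial$ and its integer translates in the first Weyl algebra raises $\GK$ from $2$ to $3$ (see \cite{BK} and \cite[Example 4.11]{KL}). That jump is also caused by poles along an orbit, but it disappears on clearing denominators and does not affect $\Tdeg$. The use of leading terms and valuations to bound $\Tdeg$ from below goes back to \cite{GK} and was developed in \cite{Z1}. Bounds that use only a valuation of $Q(A)$ apply to $A$ and $Q(A)$ alike, and the count in Section \ref{sec-lower} is what separates the two. Our upper bound rests on the way pole divisors move in a twisted homogeneous coordinate ring \cite{AV}.
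\end{REM}

Our method leaves the following open.

\begin{PROB}
Does every order in $D_1(k)$ have transcendence degree $2$? Is there an Ore domain $A$ with $\Tdeg Q(A)$ finite and $\Tdeg A$ infinite?
\end{PROB}

\medskip
\noindent{\bf An Example.}
In $D_2(\mathbb{C})$ put $\theta_j=x_j\partial_j$, and let $A$ be the subalgebra generated by
$$x_1^{\pm1},\qquad x_2^{\pm1},\qquad(\theta_1+\sqrt2\,\theta_2)^{-1},\qquad(\theta_1-\sqrt2\,\theta_2)^{-1}.$$
Conjugation by $x_1^{-g_1}x_2^{-g_2}$ translates $\theta_1\pm\sqrt2\,\theta_2$ by $g_1\pm\sqrt2\,g_2$. This is an action of $\Z^2$ of type $(2,2)$. By Theorem \ref{th-main}, $A$ is a noetherian domain with $\Tdeg A=6$, whereas $Q(A)=D_2(\mathbb{C})$ has transcendence degree $4$.

\medskip
\noindent{\bf Notation.}
In Sections \ref{sec-val}--\ref{sec-lower} we fix an action \eqref{eq-action} of type $(r_1,\ldots,r_d)$.
\begin{itemize}
\item $\delta=r+r_1+\cdots+r_d$.
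\item $e_1,\ldots,e_r$, the standard basis of $G$. We put $e_0=0$ and ${\bf 1}=e_1+\cdots+e_r$.
\item $\lambda_i:G\to\Z^{r_i}$, a surjective homomorphism with kernel $H_i$.
\item $\|\cdot\|$, the maximum norm on $G$ or on $\Z^{r_i}$.
\item $K\rtimes G=\bigoplus_{g}Kt^g$, the skew group algebra, in which $t^gf=g(f)t^g$.
\item $A=R\rtimes G$ and $A_0=k[z_1,\ldots,z_d]\rtimes G$.
\item $Q$, the quotient division algebra of $K\rtimes G$.
\end{itemize}

\section{Skew group algebras and valuations}\label{sec-val}
This section collects what we need about the algebra $A$, the valuation on $Q$, and the poles of a product of elements of $A$.

\subsection{The orders $A$ and $A_0$}

\begin{proposition}\label{prop-noeth}
The algebras $A$ and $A_0$ are finitely generated noetherian orders in $Q$, and $\GK A_0\leq r+d$.
\end{proposition}
\begin{proof}
Write $g(z_i)=\alpha z_i+c$. Then
\begin{equation}\label{eq-loc}
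g(w_i)=w_i(\alpha+cw_i)^{-1},\qquad(\alpha+cw_i)^{-1}=\alpha^{-1}\bigl(1-c\,g(w_i)\bigr).
\end{equation}
Hence $R$ is a localization of $k[w_1,\ldots,w_d]$, and so it is noetherian. Each of $A$, $A_0$ and $K\rtimes G$ is an iterated skew Laurent extension of a noetherian domain, and is therefore a noetherian domain \cite[Theorem 1.4.5]{MR}. The quotient division algebras of $A$ and $A_0$ contain $K$ and all $t^g$, so both equal $Q$. The elements $t^{\pm e_j}$ generate $A$ together with the $w_i$, and generate $A_0$ together with the $z_i$. A word of length at most $N$ in these generators of $A_0$ has the form $ft^g$ with $\deg f\leq N$ and $\|g\|\leq N$. This gives the last claim.
\end{proof}

\subsection{Initial forms}
Order $G$ lexicographically. The formal series $\sum f_gt^g$ with $f_g\in K$ and well-ordered support form a division ring, the Malcev--Neumann ring \cite[Theorem 14.21]{Lam}. It contains $K\rtimes G$ and hence $Q$. For $0\neq x=\sum f_gt^g\in Q$ put
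$$\val(x)=\min\{g\mid f_g\neq0\},\qquad \In(x)=f_{\val(x)}t^{\val(x)}.$$
Then $\val$ is a valuation of rank $r$ with associated graded algebra $K\rtimes G$, and $\In(xy)=\In(x)\In(y)$. The next two lemmas are standard. They are versions of the dimension count on which the theory of Newton--Okounkov bodies rests \cite{KK}.

\begin{lemma}\label{lem-initial}
Let $V\subset K\rtimes G$ be spanned by finitely many homogeneous elements and let $0\neq b\in Q$. Then $\dim(bV)^N\geq\dim(\In(b)V)^N$ for all $N$.
\end{lemma}
\begin{proof}
Put $X=(bV)^N$ and let $\In(X)$ be the span of the initial forms of its nonzero elements. The valuation defines a finite filtration of $X$ whose successive quotients are the homogeneous components of $\In(X)$. Thus $\dim\In(X)=\dim X$. If $v_1,\ldots,v_N\in V$ are nonzero and homogeneous, then $\In(b)v_1\cdots\In(b)v_N=\In(bv_1\cdots bv_N)$. Hence $(\In(b)V)^N\subset\In(X)$.
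\end{proof}

In a vector space with a totally ordered basis, the {\it leading element} of a nonzero vector is the largest basis element occurring in it.

\begin{lemma}\label{lem-leading}
The nonzero vectors of a finite dimensional subspace $X$ have exactly $\dim X$ distinct leading elements.
\end{lemma}
\begin{proof}
By Gaussian elimination, $X$ has a basis with distinct leading elements. The leading element of a nonzero linear combination of this basis is one of them.
\end{proof}

\subsection{Poles along a path}
For $u\in\Z^{r_i}$ choose $g\in G$ with $\lambda_i(g)=u$, and let $p_{i,u}\in k$ be the root of the linear polynomial $g(z_i)$. The polynomials $g(z_i)$ and $g'(z_i)$ are proportional exactly when $g-g'\in H_i$. So $p_{i,u}$ is well defined, the map $u\mapsto p_{i,u}$ is injective, and
\begin{equation}\label{eq-move}
g(z_i-p_{i,u})\in k^\times\,(z_i-p_{i,u+\lambda_i(g)})\qquad\text{for all }g\in G.
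\end{equation}
By partial fractions, $R_i=k[g(w_i)\mid g\in G]$ is the ring of rational functions of $z_i$ whose poles on $\mathbb{P}^1$ lie among the $p_{i,u}$. It has the basis
$$\B_i=\{1\}\cup\{(z_i-p_{i,u})^{-\nu}\mid u\in\Z^{r_i},\ \nu\geq1\}.$$
The products $f_1\cdots f_d$ with $f_i\in\B_i$ form a basis $\B$ of $R=R_1\otimes\cdots\otimes R_d$.

For an integer $C\geq1$, let $L_{C,i}$ be the span of $1$ and the $(z_i-p_{i,u})^{-\nu}$ with $\|u\|\leq C$ and $1\leq\nu\leq C$. Put $L_C=L_{C,1}\cdots L_{C,d}$. Every finite dimensional subspace of $R$ lies in some $L_C$.

\begin{definition}
A {\it path} of length $N$ is a sequence $\pi=(g_0,\ldots,g_N)$ in $G$ with $g_0=0$. Its {\it step at time} $s$ is $g_{s+1}-g_s$, for $0\leq s<N$. Given $C$, we put
\begin{align*}
m_{i,\pi}(u)&=\#\{\,0\leq s<N\mid\|u-\lambda_i(g_s)\|\leq C\,\},\\
\Omega_i(\pi)&=\{1\}\cup\{(z_i-p_{i,u})^{-\nu}\mid u\in\Z^{r_i},\ 1\leq\nu\leq C\,m_{i,\pi}(u)\},
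\end{align*}
and we let $\Omega(\pi)\subset\B$ be the set of products $f_1\cdots f_d$ with $f_i\in\Omega_i(\pi)$.
\end{definition}

\begin{lemma}\label{lem-poles}
We have $g_0(L_C)\,g_1(L_C)\cdots g_{N-1}(L_C)\subset\Span\Omega(\pi)$.
\end{lemma}
\begin{proof}
It suffices to treat one variable $z_i$. By \eqref{eq-move}, an element of $g_s(L_{C,i})$ has poles only at the $p_{i,u}$ with $\|u-\lambda_i(g_s)\|\leq C$, each of order at most $C$. A product of such elements over all $s$ lies in $R_i$ and has a pole of order at most $C\,m_{i,\pi}(u)$ at $p_{i,u}$. Its partial fraction expansion therefore involves only $\Omega_i(\pi)$.
\end{proof}

\section{Upper bounds from directed paths}\label{sec-upper}
In this section we prove that $\Tdeg A\leq\delta$. We choose the multiplier so that a path never returns to a pole, which keeps all pole orders bounded.

\begin{lemma}\label{lem-directed}
Let $S\subset G$ be finite, and suppose that for each $i$ some linear form on $\Z^{r_i}$ is positive on $\lambda_i(S)$. Then $\GK k[X]\leq\delta$ for every finite dimensional subspace $X\subset\sum_{g\in S}Rt^g$.
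\end{lemma}
\begin{proof}
Choose $C$ with $X\subset\sum_{g\in S}L_Ct^g$. By Lemma \ref{lem-poles}, $(k+X)^N$ lies in the span of the elements $ft^g$, where $f\in\Omega(\pi)$ and $g$ is the endpoint of $\pi$, for some path $\pi$ of length at most $N$ with steps in $S$. Along such a path the points $\lambda_i(g_s)$ are pairwise distinct, so $m_{i,\pi}(u)\leq(2C+1)^{r_i}$. Also $m_{i,\pi}(u)=0$ unless $\|u\|=O(N)$. Hence the union of the sets $\Omega_i(\pi)$ over all these paths has $O(N^{r_i})$ elements. There are $O(N^r)$ possible endpoints, so $\dim(k+X)^N=O(N^\delta)$.
\end{proof}

\begin{proposition}\label{prop-upper}
We have $\Tdeg A\leq\delta$.
\end{proposition}
\begin{proof}
Let $V\subset\sum_{g\in S}Rt^g$ be a subframe, with $S$ finite. Each $H_i$ lies in a hyperplane of $\Q^r$, so there is $\gamma\in G$ with $\lambda_i(\gamma)\neq0$ for all $i$. Choose linear forms $\phi_i$ with $\phi_i(\lambda_i(\gamma))>0$. After replacing $\gamma$ by a large multiple, each $\phi_i$ is positive on $\lambda_i(\gamma+S)$. Now apply Lemma \ref{lem-directed} to $X=t^\gamma V$.
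\end{proof}

\begin{remark}
For an arbitrary finite $S$ one still has $m_{i,\pi}(u)\leq N$. The same count then gives $\GK A\leq\delta+d$. In particular $A$ has finite Gelfand--Kirillov dimension.
\end{remark}

\section{Lower bounds from families of paths}\label{sec-lower}
In this section we complete the proof of Theorem \ref{th-main}. We work throughout with one subframe of $A$, namely
\begin{equation}\label{eq-V}
V=\sum_{j=0}^rWt^{e_j},\qquad\text{where }W=(k+kw_1)\cdots(k+kw_d).
\end{equation}

\subsection{Multipliers in $Q$}
Let $0\neq b\in Q$ and write $\In(b)=ht^\beta$. Put
$$Y=h\,\beta(W)\subset K,\qquad U=\In(b)V=\sum_{j=0}^rYt^{\beta+e_j}.$$
Call a path {\it admissible} if all its steps lie in $\{\beta+e_0,\ldots,\beta+e_r\}$. Then
$$U^N=\sum_\pi Y(\pi)\,t^{g_N},\qquad\text{where }Y(\pi)=g_0(Y)\,g_1(Y)\cdots g_{N-1}(Y),$$
and the sum is over the admissible paths of length $N$. By Lemma \ref{lem-initial},
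\begin{equation}\label{eq-reduce}
\dim(k+bV)^N\geq\dim U^N.
\end{equation}

\begin{lemma}\label{lem-onepath}
For every path $\pi$ of length $N$ we have $\dim Y(\pi)\geq(N+1)^d$.
\end{lemma}
\begin{proof}
After division by the nonzero function $\prod_{s<N}g_s(h)$, the space $Y(\pi)$ contains all products $F_{1,n_1}\cdots F_{d,n_d}$ with $0\leq n_i\leq N$, where
$$F_{i,m}=\prod_{0\leq s<m}(g_s+\beta)(w_i)\in k(z_i).$$
The function $F_{i,m}$ vanishes to order exactly $m$ at $z_i=\infty$. So $F_{i,0},\ldots,F_{i,N}$ are linearly independent for each $i$, and hence so are the products.
\end{proof}

\begin{proposition}\label{prop-Q}
We have $\Tdeg Q=r+d$.
\end{proposition}
\begin{proof}
Since $A_0$ is an order, every subframe $V'$ of $Q$ satisfies $b'V'\subset A_0$ for some $b'\neq0$. So $\Tdeg Q\leq r+d$ by Proposition \ref{prop-noeth}. Conversely, for any $0\neq b\in Q$ the admissible paths of length $N$ have $\binom{N+r}{r}$ distinct endpoints. By \eqref{eq-reduce} and Lemma \ref{lem-onepath}, $\dim(k+bV)^N\geq\binom{N+r}{r}(N+1)^d$.
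\end{proof}

\subsection{Multipliers in $A$}
The last proof used one path for each endpoint. When $b\in A$, different paths with the same endpoint contribute different poles, and this gives a better bound.

\begin{proposition}\label{prop-lower}
For every $0\neq b\in A$ we have $\GK k[bV]\geq\delta$.
\end{proposition}
\begin{proof}
Since $b\in A$ we have $h\in R$, and so $Y\subset L_C$ for some $C$. This is the only place where the hypothesis on $b$ is used. Fix the constants
$$M=1+C(2C+1)^r,\qquad J=6d^2M^d.$$
Let $\mu\geq1$ be an integer and put
$$\ell=2r\mu,\qquad N=(J^2+1)\ell,\qquad\Xi=\{0,\ldots,\mu-1\}^r\subset G.$$
We will prove that
\begin{equation}\label{eq-goal}
\dim U^N\geq\frac{\mu^\delta}{2(2C+1)^{\delta-r}}.
\end{equation}
As $N/\mu$ does not depend on $\mu$, the proposition follows from \eqref{eq-goal} and \eqref{eq-reduce}.

\smallskip
{\it Step 1: a family of paths.} Let $\xi=(\xi_1,\ldots,\xi_{J+1})\in\Xi^{J+1}$ and put $\xi_0=0$. For $1\leq j\leq J+1$, the vector $\mu{\bf 1}+\xi_j-\xi_{j-1}$ has all its entries between $0$ and $2\mu$. It is therefore a sum of exactly $\ell$ vectors from $\{e_0,\ldots,e_r\}$. So we can choose a sequence of $\ell$ admissible steps with sum
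$$\ell\beta+\mu{\bf 1}+\xi_j-\xi_{j-1}.$$
We call it the $j$-th {\it connector}. A {\it run} is a sequence of $(J-1)\ell$ steps, all equal to $\beta$. Let $\pi_\xi$ be the path formed by the $J+1$ connectors in order, with a run inserted between each two consecutive ones. It is admissible and has length $(J+1)\ell+J(J-1)\ell=N$.

The partition of the times $0\leq s<N$ into connectors and runs does not depend on $\xi$. The differences $\xi_j-\xi_{j-1}$ telescope, so there are $y_s\in G$, independent of $\xi$, such that
\begin{equation}\label{eq-positions}
g_s=y_s+\xi_j\ \text{ if $s$ lies in the $j$-th run},\qquad g_N=y_N+\xi_{J+1}.
\end{equation}

\smallskip
{\it Step 2: most basis elements take their poles from different runs.} Fix $\pi=\pi_\xi$. For each $i$ define a map $\tau_i:\Omega_i(\pi)\to\{0,\ldots,N-1\}$ as follows. Put $\tau_i(1)=0$. For each $u$, the set $\Omega_i(\pi)$ has $C\,m_{i,\pi}(u)$ elements with pole $p_{i,u}$, and there are $m_{i,\pi}(u)$ times $s$ with $\|u-\lambda_i(g_s)\|\leq C$. Send $C$ of these elements to each of these times. Every fiber of $\tau_i$ then has at most $1+C(2C+1)^{r_i}\leq M$ elements.

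Call $f_1\cdots f_d\in\Omega(\pi)$ {\it spread} if the times $\tau_1(f_1),\ldots,\tau_d(f_d)$ lie in $d$ different runs. The connectors occupy $(J+1)\ell\leq2N/J$ times, and each run occupies at most $N/J$ times. So the number of $d$-tuples of times which do not lie in $d$ different runs is at most
$$\Bigl(2d+\binom d2\Bigr)\frac{N^d}{J}\leq\frac{3d^2N^d}{J}.$$
Each tuple comes from at most $M^d$ elements of $\Omega(\pi)$. By the choice of $J$, at most $N^d/2$ elements of $\Omega(\pi)$ are not spread.

\smallskip
{\it Step 3: each path meets many leading elements.} Fix any total order on the basis $\{ft^g\mid f\in\B,\ g\in G\}$ of $A$. Let $\Lambda$ be the set of leading elements of $U^N\subset A$. By Lemma \ref{lem-leading}, $|\Lambda|=\dim U^N$. Say that $\xi$ {\it meets} $ft^g$ if $g$ is the endpoint of $\pi_\xi$ and $f$ is a spread element of $\Omega(\pi_\xi)$.

By Lemmas \ref{lem-leading} and \ref{lem-onepath}, the subspace $Y(\pi_\xi)t^{g_N}$ of $U^N$ has at least $N^d$ leading elements. They belong to $\Lambda$, and by Lemma \ref{lem-poles} they belong to $\Omega(\pi_\xi)t^{g_N}$. By Step 2, every $\xi$ meets at least $N^d/2$ elements of $\Lambda$.

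\smallskip
{\it Step 4: each leading element is met by few paths.} Fix $ft^g\in\Lambda$ with $f=f_1\cdots f_d$, and choose $\xi\in\Xi^{J+1}$ uniformly at random. If some $f_i=1$, then $f$ is never spread, because the time $0$ lies in a connector. Otherwise let $p_{i,u_i}$ be the pole of $f_i$. If $\xi$ meets $ft^g$, then by \eqref{eq-positions} there are times $s_1,\ldots,s_d$, lying in runs with distinct indices $j_1,\ldots,j_d\leq J$, such that
\begin{equation}\label{eq-events}
\|u_i-\lambda_i(y_{s_i})-\lambda_i(\xi_{j_i})\|\leq C\quad(1\leq i\leq d),\qquad\xi_{J+1}=g-y_N.
\end{equation}

A fiber of $\lambda_i$ contains at most $\mu^{r-r_i}$ points of $\Xi$. Indeed, some $r_i$ of the vectors $\lambda_i(e_1),\ldots,\lambda_i(e_r)$ are linearly independent, and a point of a fiber is determined by its other $r-r_i$ coordinates. So for fixed $s_1,\ldots,s_d$, the $i$-th condition in \eqref{eq-events} has probability at most $(2C+1)^{r_i}\mu^{-r_i}$. The last condition has probability at most $\mu^{-r}$. These $d+1$ conditions involve different entries of $\xi$ and are therefore independent. There are at most $N^d$ choices of the times. Hence $\xi$ meets $ft^g$ with probability at most $N^d(2C+1)^{\delta-r}\mu^{-\delta}$.

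\smallskip
Steps 3 and 4 bound the expected number of elements of $\Lambda$ met by $\xi$ from below and from above:
$$\tfrac12N^d\leq|\Lambda|\,N^d\,(2C+1)^{\delta-r}\mu^{-\delta}.$$
This is \eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
By Proposition \ref{prop-noeth}, $A$ is a finitely generated noetherian domain with $Q(A)=Q$. Proposition \ref{prop-Q} gives $\Tdeg Q(A)=r+d$, and Propositions \ref{prop-upper} and \ref{prop-lower} give $\Tdeg A=\delta$.

Let $B\subset A$ be an order in $Q$. Choose $0\neq c\in B$ with $cV\subset B$, where $V$ is as in \eqref{eq-V}. Then $V'=k+cV$ is a subframe of $B$. For $0\neq b\in B$ the algebra $k[bV']$ contains $k[bcV]$, and $bc$ is a nonzero element of $A$. So $\GK k[bV']\geq\delta$ by Proposition \ref{prop-lower}, and $\Tdeg B\geq\delta$.
\end{proof}

\section{Examples}\label{sec-examples}
We now specialize the action to prove Theorems \ref{th-weyl} and \ref{th-anyfield}, and we end with a graded example.

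\subsection{Weyl skew fields and proof of Theorem \ref{th-weyl}}
Take $r=d=n$, and choose integers $1\leq r_i\leq n$ with $r_1+\cdots+r_n=\delta-n$. Let $\omega_1,\ldots,\omega_n\in k$ be linearly independent over $\Q$. We let $G$ act by the translations
$$g(z_i)=z_i+c_i(g),\qquad c_i=\sum_{j=1}^{r_i}\omega_j\psi_{ij},$$
where the $\psi_{ij}$ are linear forms on $\Q^n$ subject to two conditions:
\begin{itemize}
\item[(a)] for each $i$, the forms $\psi_{i1},\ldots,\psi_{ir_i}$ are linearly independent;
\item[(b)] the $n\times n$ matrix $(c_i(e_l))$ is invertible over $k$.
\end{itemize}
Condition (a) is implied by the nonvanishing of a product of minors. The determinant in (b) is a nonzero polynomial in the coefficients of the $\psi_{ij}$, since it equals $\omega_1^n$ when $\psi_{i1}$ is the $i$-th coordinate and the other forms vanish. As $\Q$ is infinite, both conditions can be met at once.

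By (a), $G/H_i\cong c_i(G)$ is free of rank $r_i$, so the action has type $(r_1,\ldots,r_n)$. By (b), we can define new variables $\theta_l$ by $z_i=\sum_lc_i(e_l)\theta_l$. Then $e_l$ sends $\theta_l$ to $\theta_l+1$ and fixes the other $\theta_j$. The assignment $\theta_l\mapsto x_l\partial_l$, $t^{e_l}\mapsto x_l^{-1}$ identifies $A_0$ with the $n$-th Weyl algebra localized at $x_1,\ldots,x_n$. Hence $Q\cong D_n(k)$. By Theorem \ref{th-main}, $A$ is a finitely generated noetherian order in $D_n(k)$ with $\Tdeg A=\delta$. \qed

\subsection{Arbitrary base fields and proof of Theorem \ref{th-anyfield}}
Over a finite field all affine transformations have finite order, so we adjoin a parameter. Let $F=k(q)$, let $q_1,\ldots,q_r\in k[q]$ be distinct monic irreducible polynomials, and put
$$\Delta=q_1\cdots q_r,\qquad\mathcal{O}=k[q][\Delta^{-1}].$$
Let $\chi:G\to\mathcal{O}^\times$ be the injective homomorphism with $\chi(e_j)=q_j$. Let $G$ act on $F(y_1,\ldots,y_d)$ over $F$ by $g(y_i)=\chi(g)y_i$. In the coordinates $z_i=y_i-1$ this is an action \eqref{eq-action} over $F$, with $\alpha_i=\chi$ and $c_i=\chi-1$. It has type $(r,\ldots,r)$. Let $A_F$ be the corresponding $F$-algebra from Theorem \ref{th-main}, and put
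$$A=\mathcal{O}[\,g(w_i)\mid g\in G,\ 1\leq i\leq d\,]\rtimes G\subset A_F.$$
As a $k$-algebra, $A$ is generated by $q$, $\Delta^{-1}$, the $w_i$ and the $t^{\pm e_j}$. By \eqref{eq-loc}, its coefficient ring is a localization of $\mathcal{O}[w_1,\ldots,w_d]$. So $A$ is a noetherian domain, as in Proposition \ref{prop-noeth}.

Let $V\subset A$ be the $k$-subspace \eqref{eq-V} and let $0\neq b\in A$. Since $F$ is central in $A_F$,
$$\dim_k(k+bV)^N\geq\dim_F(F+bFV)^N.$$
Proposition \ref{prop-lower}, applied over $F$, gives $\GK k[bV]\geq r+rd$. Thus $\Tdeg A\geq r+rd$.

On the other hand, $A'=\mathcal{O}[y_1,\ldots,y_d]\rtimes G$ is a noetherian order in $Q(A)$, so $\Tdeg Q(A)\leq\GK A'$ by \eqref{eq-ineq}. Consider a word of length at most $N$ in its generators $q$, $q_j^{-1}$, $y_i$ and $t^{\pm e_j}$. It equals $c\,y^at^g$, where $y^a$ is a monomial of degree at most $N$ and $\|g\|\leq N$. The scalar $c$ is a product of $N$ factors, each equal to $1$, $q$, some $q_j^{-1}$, or some $\chi(g')$ with $\|g'\|\leq N$. Each factor, multiplied by $\Delta^N$, is a polynomial of degree at most $2N\deg\Delta$. Hence $\Delta^{N^2}c$ is a polynomial of degree at most $2N^2\deg\Delta$. These words therefore span a $k$-space of dimension $O(N^{r+d+2})$, and $\GK A'\leq r+d+2$. \qed

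\subsection{A graded domain}

\begin{example}
Let $k$ have characteristic zero and let $\omega\in k\setminus\Q$. Take $d=1$ and $r=2$, with $e_1(z)=z+1$ and $e_2(z)=z+\omega$. The action has type $(2)$. Let $B\subset A$ be generated by
$$t^{e_1},\qquad t^{e_2},\qquad z^{-1}t^{e_1},\qquad z^{-1}t^{e_2}.$$
The total degree on $G$ makes $B$ a connected graded domain generated in degree one. Lemma \ref{lem-directed}, with $S=\{e_1,e_2\}$, gives $\GK B\leq4$. A domain of finite Gelfand--Kirillov dimension is an Ore domain \cite[Corollary 8.1.21]{MR}. Since $Q(B)$ contains $z$, $t^{e_1}$ and $t^{e_2}$, the algebra $B$ is an order in $Q$. Theorem \ref{th-main} and \eqref{eq-ineq} now give
$$\GK B=\Tdeg B=4,\qquad\Tdeg Q(B)=3.$$
\end{example}

\end{document}
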